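\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\MMV}{\mathrm{MMV}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Matrix Multiplication Verification Using Digit Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Matrix Multiplication Verification Problem} (MMV) asks whether three
given $n\times n$ matrices satisfy $AB=C$. Bennett, Gajulapalli, Golovnev, and
Warton (RANDOM, 2024) solved it deterministically in roughly
$n^{\omega(1,1,\delta/2)}$ time, over finite fields and over the integers, when
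$AB-C$ has at most $n^\delta$ non-zero entries. Their proof uses Reed--Solomon
codes, a field extension for small fields, and a prime and a lifting argument
for the integers.

We prove their theorem with none of these tools. Our algorithm groups rows and
columns by weighted sums of the digits of their indices. Its correctness rests
on one lemma, proved by a short induction, that uses nothing about the entries
except that they can be added. A single proof therefore covers the integers,
all finite fields, and every other commutative ring. The same lemma also gives
the exponent $\omega(1,1,\max\{\delta-1,0\})$, which Graia (2026) obtained
using expander-based sparse recovery.
\end{abstract}

\section{Introduction}

Multiplying two $n\times n$ matrices takes about $n^\omega$ operations, where
$\omega$ is the matrix multiplication exponent. In the \emph{Matrix
Multiplication Verification Problem} (MMV) we are also handed a candidate
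product $C$, and need only say whether $AB=C$. Freivalds~\cite{Fre79} showed
that with randomness $O(n^2)$ operations suffice: compare $A(Bx)$ with $Cx$ for
a random vector $x$. No comparable deterministic algorithm is known in general.

More is possible when $C$ is promised to be wrong in few positions. One can
then replace $x$ by a short, fixed list of test vectors and process the list
with fast rectangular matrix multiplication. This is how Bennett, Gajulapalli,
Golovnev, and Warton~\cite{BGGW24} prove their main theorem on deterministic
MMV. The whole task is to find test vectors against which sparse errors cannot
cancel. We show that this takes no coding theory, field theory, or number
theory.

\subsection{Our Results}

We give a new proof of the following theorem. Here $\omega(1,1,\beta)$ is the
exponent of multiplying an $n\times n$ matrix by an $n\times n^\beta$ matrix.

\begin{theorem}[Deterministic sparse MMV~\cite{BGGW24}, informal]
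\label{thm:intro}
Fix $0\le\delta\le2$ and $\eps>0$. If $AB-C$ is promised to have at most
$n^\delta$ non-zero entries, then MMV can be solved deterministically in
$O(n^{\omega(1,1,\delta/2)+\eps})$ time, both for integer entries of magnitude
$\poly(n)$ and over finite fields of size $\poly(n)$.
\end{theorem}

The formal version, Theorem~\ref{thm:main}, allows integers and fields of any
size. It contains Theorem~1.1, Theorem~3.2, and Corollary~3.3 of the arXiv
version of~\cite{BGGW24}. The complete proof is in Section~\ref{sec:main}, and
the matrix multiplication subroutine is the only thing it takes from elsewhere.
Table~\ref{tbl:proofs} compares it with the earlier proofs.
Section~\ref{sec:faster}, which is not needed for Theorem~\ref{thm:intro},
uses the same lemma to replace $\delta/2$ by $\max\{\delta-1,0\}$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|p{8.3cm}|}
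\hline
\textbf{Proof} & \textbf{Entries} & \textbf{Tools behind the test vectors}\\
\hline
\cite{BGGW24} & $\F_q$ &
Distance of Reed--Solomon codes; deterministic construction of an extension
field with at least $n$ elements\\
\hline
\cite{WW23,BGGW24} & $\Z$ &
Distance of Reed--Solomon codes; Bertrand's postulate and a search for a prime
$p$; passage from $\F_p$ to $\Z$\\
\hline
\cite{BGGW25,Gra26} & Rings &
Expanders from Parvaresh--Vardy codes; sparse recovery\\
\hline
\textbf{This paper} & Commutative rings &
Pigeonhole; a minimum of linear functions with $r$ slopes has fewer than $r$
corners\\
\hline
\end{tabular}
\caption{Routes to Theorem~\ref{thm:intro}. The first two also need a separate
step that finds a sparse row or column.}
\label{tbl:proofs}
\end{table}

\paragraph{Algorithmic techniques.}
Write each index $j$ as a vector of $d$ digits in a large constant base. Our
test vectors are the indicators of the sets
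\[
\{\,j : v_1j_1+\dots+v_dj_d=c\,\},
\]
where the weights $v_1,\dots,v_d$ are small positive integers whose
\emph{product} is at most $n^{\delta/2}$. The matrix $AB-C$ is a function of
$2d$ digits. Lemma~\ref{lem:main} says that a non-zero function on a grid with
at most $t$ non-zero values has a non-zero sum over some hyperplane whose
weights have product at most $t$. Either the row weights or the column weights
then have product at most $\sqrt t$, and so one of our tests sees the error.

To prove the lemma we choose the weights one at a time. Each weight is chosen
so that the new hyperplane sum involves exactly one non-zero sum from the
previous step. A single non-zero term cannot cancel, whatever the ring. This is
why the proof needs no determinant, no large field, and no distinction between
$\Z$ and $\F_q$.

The price is that we use $O(n^{\delta/2+\eps})$ test vectors
where~\cite{BGGW24} uses $n^{\delta/2}$. The $\eps$ already present in
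Theorem~\ref{thm:intro} absorbs this loss. The loss would matter for the exact
count of random bits in the separate, randomized algorithm of~\cite{BGGW24},
which we do not treat.

\subsection{Related Work}

The simplest earlier proof of Theorem~\ref{thm:intro} that we know of is the
original one. It multiplies $AB-C$ and its transpose by a Vandermonde matrix, a
test that Wu and Wang~\cite{WW23} also used over $\Z$, without fast matrix
multiplication. From these works we keep the plan of testing both the matrix
and its transpose, and from~\cite{BGGW24} the use of rectangular products. The
pigeonhole step in our induction is a form of their observation that a sparse
matrix has a sparse row or column. Before them, K\"unnemann~\cite{Kun18}
obtained time roughly $n^2+n^{1+\delta}$ by multipoint polynomial evaluation.

Two later papers solve the harder problem of \emph{computing} a sparse product,
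and thereby imply Theorem~\ref{thm:intro}. Bennett et al.~\cite{BGGW25} achieve
the exponent $\omega(1,1,\delta/2)$ over arbitrary rings, and
Graia~\cite{Gra26} improves it, over commutative rings, to
$\omega(1,1,\max\{\delta-1,0\})$. Both use the expanders of~\cite{GUV09}. Thus
our contribution is the proof; the running times and the extension to rings
were known.

We have not seen Lemma~\ref{lem:main} stated before, but its ingredients have
precedents. Selecting parity checks by the product of their indices is the idea
behind hyperbolic codes~\cite{SH93,GH01}, which are built from Reed--Solomon
codes. Sums along lines of different slopes replace field arithmetic in the
array codes of Blaum and Roth~\cite{BR93}. Finding a line that meets only one
unknown entry is the principle behind Mojette and zigzag
decoding~\cite{NKE06,SG13}, and our count of corners is the usual bound on the
number of roots of a tropical polynomial. Finally, hyperplane sums are the
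coefficients produced by the substitutions $X_i\mapsto X^{w_i}$ used in sparse
identity testing and interpolation~\cite{KS01,AR14}.

\subsection{Open Questions}

Is there an equally elementary family of only $n^{\delta/2}\cdot\poly(\log n)$
test vectors that works over every ring? Can digit sums also replace expanders
in the algorithms of~\cite{BGGW25,Gra26} for computing sparse products?

\section{Preliminaries}

Let $[b]:=\{1,\dots,b\}$. For $w,x\in[b]^m$, put
\[
\ip{w,x}:=w_1x_1+\dots+w_mx_m,\qquad \pi(w):=w_1w_2\cdots w_m .
\]
These are always ordinary integers, equal to $0$ and $1$ respectively when
$m=0$. Matrix entries lie in a non-zero commutative ring $R$ with identity. For
real $t$, a matrix or function is \emph{$t$-sparse} if it is non-zero in at
most $t$ positions.

\subsection{Matrix Multiplication}

An \emph{operation} is a ring operation, a zero test, or an arithmetic step on
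$O(\log n)$-bit indices.

\begin{definition}
For $\alpha,\beta,\gamma\in[0,1]$, the exponent $\omega(\alpha,\beta,\gamma)$
is the infimum of all $\tau$ for which $O(n^\tau)$ operations suffice to
multiply an $\lceil n^\alpha\rceil\times\lceil n^\beta\rceil$ matrix by an
$\lceil n^\beta\rceil\times\lceil n^\gamma\rceil$ matrix over $R$.
\end{definition}

Clearly $\omega(1,1,\beta)\ge2$. For bit complexity we use the same standard
subroutine as~\cite{BGGW24}. For each fixed $\eps>0$, it multiplies an
$n\times n$ matrix by an $n\times\lceil n^\beta\rceil$ matrix in time
$n^{\omega(1,1,\beta)+\eps}\cdot\poly(\log q)$ over $\F_q$, and in time
$n^{\omega(1,1,\beta)+\eps}\cdot\poly(\log M)$ for integer entries in $[-M,M]$,
where $M\ge2$.

\subsection{Matrix Multiplication Verification}

\begin{definition}[$\MMV_R^t$]
An instance of $\MMV_R^t$ is a triple $A,B,C\in R^{n\times n}$, with $n\ge2$,
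for which $AB-C$ is $t$-sparse. The answer is YES if $AB=C$ and NO otherwise.
\end{definition}

\section{Matrix Multiplication Verification for Sparse Matrices}

\subsection{Deterministic MMV from Digit Sums}\label{sec:main}

We begin with the one lemma that we need.

\begin{lemma}\label{lem:main}
Let $f\colon[b]^m\to R$ be non-zero and $t$-sparse. Then there are $w\in[b]^m$
and $c\in\Z$ with
\[
\pi(w)\le t\qquad\text{and}\qquad\sum_{x\,:\,\ip{w,x}=c}f(x)\ne0 .
\]
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ holds because $t\ge1$. For $m\ge1$,
suppose that exactly $r$ of the slices $f(\cdot,y)$, $y\in[b]$, are non-zero.
One of these is $(t/r)$-sparse. The induction hypothesis for that slice gives
$w'\in[b]^{m-1}$ with $\pi(w')\le t/r$ such that
\[
g(z,y):=\sum_{x'\,:\,\ip{w',x'}=z}f(x',y)\qquad(z\in\Z,\ y\in[b])
\]
is not identically zero.

For each of the finitely many pairs $(z,y)$ with $g(z,y)\ne0$, draw the line
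$s\mapsto z+sy$. These lines are distinct and have at most $r$ different
slopes, so their pointwise minimum, being concave, has at most $r-1$ corners.
Choose $s\in[r]$ that is not a corner. At $s$ the minimum value $c$ is attained
by a single pair $(z_0,y_0)$. Then $w:=(w',s)\in[b]^m$ satisfies
$\pi(w)\le(t/r)\cdot r=t$, and
\[
\sum_{x\,:\,\ip{w,x}=c}f(x)=\sum_{(z,y)\,:\,z+sy=c}g(z,y)=g(z_0,y_0)\ne0 .
\qedhere
\]
\end{proof}

The main theorem follows by applying the lemma to $AB-C$.

\begin{theorem}[Deterministic sparse MMV, formal]\label{thm:main}
Fix $0\le\delta\le2$ and $\eps>0$, and let $t=n^\delta$. For a suitable
constant $b$, the deterministic algorithm in Figure~\ref{fig:alg} solves
$\MMV_R^{t}$ with $O(n^{\omega(1,1,\delta/2)+\eps})$ operations. Its running
time is $n^{\omega(1,1,\delta/2)+\eps}\cdot\poly(\log q)$ over $\F_q$, and
$n^{\omega(1,1,\delta/2)+\eps}\cdot\poly(\log M)$ for integer entries in
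$[-M,M]$.
\end{theorem}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item[(1)] Let $d:=\lceil\log_b n\rceil$. Identify the $n$ indices with
distinct vectors in $[b]^d$, say the first $n$ in lexicographic order.
\item[(2)] Form the $0/1$ matrix $H$ with a row for each index $j$, and a
column for each pair $(v,c)\in[b]^d\times[b^2d]$ with $\pi(v)\le\sqrt t$. Its
entry is $1$ exactly when $\ip{v,j}=c$.
\item[(3)] Answer YES if and only if $A(BH)=CH$ and $B^T(A^TH)=C^TH$.
\end{enumerate}
\end{minipage}}
\caption{\textsc{Digit-sum algorithm for $\MMV_R^t$ in base $b$.}}
\label{fig:alg}
\end{figure}

\begin{proof}
\emph{Correctness.} Let $D:=AB-C$. Step~(3) tests whether $DH=0$ and $D^TH=0$,
so it answers YES when $D=0$. Suppose that $D\ne0$. View $D$ as a $t$-sparse
function on $[b]^{2d}$, equal to zero at unused positions.
Lemma~\ref{lem:main} gives $u,v\in[b]^d$ and $c\in\Z$ with
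\begin{equation}\label{eq:witness}
\pi(u)\,\pi(v)\le t\qquad\text{and}\qquad
\sum_{i}\ \sum_{j\,:\,\ip{v,j}=c-\ip{u,i}}D_{i,j}\ne0 .
\end{equation}
If $\pi(v)\le\sqrt t$, then each non-empty inner sum is an entry of $DH$, so
$DH\ne0$. Otherwise $\pi(u)\le\sqrt t$, and exchanging the order of summation
shows that $D^TH\ne0$.

\emph{Running time.} Let $\eta:=\eps/6$, and fix $b\ge2$ so large that
$1+\frac12+\dots+\frac1b\le b^{\eta}$. For every $k\ge1$,
\begin{equation}\label{eq:count}
\#\{v\in[b]^d:\pi(v)\le k\}\ \le\ \sum_{v\in[b]^d}\frac{k}{\pi(v)}
\ =\ k\Bigl(1+\frac12+\dots+\frac1b\Bigr)^{d}\ \le\ k\,(bn)^{\eta}.
\end{equation}
Thus $H$ has $O(n^{\delta/2+\eta}\log n)$ columns, and can be written down in
time $n^{2+\eta}\cdot\poly(\log n)$. Cut it into $O(n^\eta\log n)$ blocks of at
most $\lceil n^{\delta/2}\rceil$ columns. Step~(3) takes six matrix products
per block, each costing $O(n^{\omega(1,1,\delta/2)+\eta})$ operations. This
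gives the operation count and the time over $\F_q$. Over $\Z$, every factor in
these products has entries in $[-nM,nM]$, which gives the remaining bound.
\end{proof}

\subsection{A Faster Algorithm from the Same Lemma}\label{sec:faster}

The proof of Theorem~\ref{thm:intro} is now complete. It used only the smaller
of $\pi(u)$ and $\pi(v)$. Using both, and compressing $D$ from two sides as
in~\cite{Gra26}, gives Graia's exponent for verification without expanders. For
this we need one published fact~\cite{LR83}: $\omega(\alpha,\beta,\gamma)$ is
symmetric in its arguments, homogeneous, and subadditive, and hence convex. It
implies that
\begin{equation}\label{eq:convex}
\omega(\alpha,1,\delta-\alpha)\le\omega(1,1,\delta-1)
\qquad\text{for }1\le\delta\le2\text{ and }\delta-1\le\alpha\le1,
\end{equation}
because equality holds at both ends of the interval.

\begin{theorem}\label{thm:faster}
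Fix $0\le\delta\le2$ and $\eps>0$. Then $\MMV_R^{n^\delta}$ can be solved
deterministically with $O(n^{\omega(1,1,\max\{\delta-1,0\})+\eps})$ operations.
\end{theorem}

\begin{proof}
Increasing $\delta$ weakens the promise, so assume that $\delta\ge1$. Take
$\eta$, $b$, and $D$ as above, and pad the matrices with zeroes so that
$n=b^d$. Let $H_\alpha$ be the matrix of Step~(2) with the threshold $\sqrt t$
replaced by $n^\alpha$. Fix a finite set $\Gamma\subseteq[\delta-1,1]$ that
comes within $\eta$ of every point of this interval. Answer YES if and only if
\begin{equation}\label{eq:twosided}
(H_{\alpha+\eta}^TA)\,(BH_{\delta-\alpha+\eta})
=H_{\alpha+\eta}^T\,C\,H_{\delta-\alpha+\eta}
\qquad\text{for all }\alpha\in\Gamma .
\end{equation}

These equations hold if $D=0$. If $D\ne0$, take $u,v,c$ as
in~\eqref{eq:witness}, and let $\alpha^*:=\max\{\log_n\pi(u),\delta-1\}$. Since
$\pi(u),\pi(v)\le n$, we have $\alpha^*\in[\delta-1,1]$,
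$\pi(u)\le n^{\alpha^*}$, and $\pi(v)\le n^{\delta-\alpha^*}$. Choose
$\alpha\in\Gamma$ within $\eta$ of $\alpha^*$. The non-zero sum
in~\eqref{eq:witness} is the sum of the entries of
$H_{\alpha+\eta}^TDH_{\delta-\alpha+\eta}$ at the positions $((u,c_1),(v,c_2))$
with $c_1+c_2=c$. Hence~\eqref{eq:twosided} fails.

For the running time, we first show that any $H_\alpha^T$ can be applied to a
vector $a\in R^n$ with $O(n\log^2n)$ operations. As in Yates's
algorithm~\cite{Yat37}, we handle one digit at a time. For $0\le\ell\le d$ and
$0\le c\le b^2d$, define
\[
T_\ell(v_1,\dots,v_\ell;\,j_{\ell+1},\dots,j_d;\,c):=
\sum_{j_1,\dots,j_\ell\,:\,v_1j_1+\dots+v_\ell j_\ell=c}a_{(j_1,\dots,j_d)} .
\]
Each table $T_\ell$ has $O(n\log n)$ entries, and $T_0$ consists of $a$ and
zeroes. Splitting the sum according to $j_\ell$ writes each entry of $T_\ell$
as a sum of at most $b$ entries of $T_{\ell-1}$. The last table $T_d$ contains
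all entries of $H_\alpha^Ta$, which proves the claim.

Every $H_\alpha$ has $O(n\log n)$ columns. So the right side
of~\eqref{eq:twosided} and the two factors on its left cost $O(n^2\log^3n)$
operations. By~\eqref{eq:count}, the product of those two factors splits into
$O(n^{4\eta}\log^2n)$ products of an $\lceil n^\alpha\rceil\times n$ matrix and
an $n\times\lceil n^{\delta-\alpha}\rceil$ matrix. By~\eqref{eq:convex}, each
costs $O(n^{\omega(1,1,\delta-1)+\eta})$ operations. As $\Gamma$ has constant
size and $5\eta<\eps$, the bound follows.
\end{proof}

\end{document}
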